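\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Centers of mass of a body and of its boundary]{The centers of mass of a convex body and of its boundary in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 52A20, 52A40}

\keywords{center of mass, surface area, log-concave function, Gr\"unbaum inequality}

\begin{abstract}
For every $n\ge 2$, we find the least constant $D_n$ such that the centers of mass of a convex body in $\R^n$ and of its boundary differ, in each direction, by at most $D_n$ times the width of the body in that direction. One has $D_3=1-\sqrt{2/3}$, and $D_n$ increases to $D\approx 0.2016$, which is the sharp constant in the corresponding inequality for log-concave functions.
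\end{abstract}

\maketitle

\section{Introduction}

A convex body $K\subset\R^n$ carries two natural measures, the volume and the surface area. Denote their centers of mass by $c(K)$ and $c(\partial K)$. How far apart can these two points be? This is one of the questions about the centers of a convex set raised in \cite[Problem A25]{CFG}.

In the plane it was answered by Nazarov, Ryabogin and Yaskin \cite{NRY}. They proved the sharp inequality
$$
|\langle c(K)-c(\partial K),\theta\rangle|\le \tfrac16\, w_K(\theta),
$$
where $w_K(\theta)$ is the width of $K$ in the direction of the unit vector $\theta$.

In higher dimensions, the closest result is due to Myroshnychenko, Tatarko and Yaskin \cite{MTY}. They compared the projection of $c(K)$ to a hyperplane with the center of mass of the projection of $K$, and found that the largest ratio of their distance to the width tends to $0.2016\dots$ as $n\to\infty$. Their problem is the limiting case of ours in which the body is flattened onto a hyperplane. As far as we know, the question for general bodies has been open for every $n\ge3$.

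Here we answer it in all dimensions. For a weight $\omega$ on $[0,1]$, put
$$
R(\omega)=\frac{\int_0^1t^2\omega(t)\,dt}{\int_0^1t\,\omega(t)\,dt}-\frac{\int_0^1t\,\omega(t)\,dt}{\int_0^1\omega(t)\,dt}.
$$
Let $\mathcal W_n$ be the set of probability densities on $[0,1]$ proportional to $l^{n-2}$, where $l$ is an affine function positive on $(0,1)$, and let $D_n=\max_{\omega\in\mathcal W_n}R(\omega)$. We show that \emph{for every convex body $K\subset \R^n$, $n\ge2$, and every $\theta\in S^{n-1}$,
\begin{equation}\label{main}
|\langle c(K)-c(\partial K),\theta\rangle|\le D_n\, w_K(\theta).
\end{equation}
In particular, $|c(K)-c(\partial K)|\le D_n\diam K$, and $D_n$ cannot be lowered in either inequality.} The constants satisfy
$$
\tfrac16=D_2<1-\sqrt{2/3}=D_3\le D_4\le\cdots,\qquad
\lim_{n\to\infty}D_n=D:=\max_{\lambda\ge0}R(e^{-\lambda t}),
$$
and $D\approx0.2016$ is the constant of \cite{MTY}. Thus flat bodies are extremal among all convex bodies.

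There is a functional version as well. \emph{If an integrable log-concave function $f$ on $\R^n$ with positive integral vanishes outside a slab of width $1$ orthogonal to $\theta$, then the centers of mass of the measures $f\,dx$ and $|\nabla f|$ differ by at most $D$ in the direction $\theta$. The constant $D$ is sharp for each $n\ge2$.}

Some of our one-dimensional estimates use a device that Meyer, Nazarov, Ryabogin and Yaskin \cite{MNRY} employed in extending Gr\"unbaum's inequality to sections. One replaces a concave profile by an extremal one that crosses it only once, so that the mass moves in a known direction. Replacements of this kind are made in Sections \ref{linear}, \ref{increasing} and \ref{cone}; the last one resembles the comparison of tails that defines the critical height in \cite{MNRY}. We also use Cauchy's averaging of projections and the localization lemma of Lov\'asz and Simonovits \cite{LS}. The main additional step, in Section \ref{rotating}, builds a thick body out of thin wedges. We do not rely on the results of \cite{NRY} or \cite{MTY}.

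\section{An example}\label{example}

Below, $\E$, $\Var$ and $\Cov$ refer to the uniform probability measure when the functions are defined on a convex body, and to the measure $\omega(t)\,dt$ when they are defined on $[0,1]$. In this notation $R(\omega)=\Var t/\E t$.

As in \cite{NRY}, the nearly extremal bodies are thin wedges. Let $\omega\in\mathcal W_n$ be proportional to $l^{n-2}$. Then $\omega$ is the density of the first coordinate on the convex body
$$
Q_\omega=\{(t,z):\ 0\le t\le1,\ z\in l(t)[0,1]^{n-2}\}\subset\R^{n-1}.
$$
Let $\theta=(1,0,\dots,0)$ and
$$
K_\varepsilon=\{(t,z,y):\ (t,z)\in Q_\omega,\ 0\le y\le\varepsilon t\}.
$$
We have $w_{K_\varepsilon}(\theta)=1$ and $\langle c(K_\varepsilon),\theta\rangle=\E t^2/\E t$. The centers of mass of the two faces $y=0$ and $y=\varepsilon t$ have first coordinate $\E t$, and the rest of the boundary has area $O(\varepsilon)$. Therefore
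$$
\langle c(K_\varepsilon)-c(\partial K_\varepsilon),\theta\rangle\to R(\omega)\qquad\text{as }\varepsilon\to0.
$$
Multiplying $l$ by a small constant beforehand, we can also make the diameter as close to $1$ as we wish. So $D_n$ cannot be lowered, whether we use the width or the diameter.

We shall need the first few constants. Clearly, $D_2=1/6$. If $\omega\in\mathcal W_3$, then $\mu=\E t$ can be any number in $[\frac13,\frac23]$, and $\E t^2=\mu-\frac16$ because $t^2-t+\frac16$ is orthogonal to affine functions on $[0,1]$. Hence $R(\omega)=1-\mu-\frac1{6\mu}$, which is largest at $\mu=1/\sqrt6$. For $n=4$ we test the weight $(2-t)^2$. This gives
\begin{equation}\label{values}
2D_3=2-2\sqrt{\tfrac23}>0.367,\qquad 2D_4\ge 2\Big(\frac{32}{55}-\frac{11}{28}\Big)>0.377>\frac1e.
\end{equation}

\section{Slicing by parallel lines}\label{slicing}

We shall deduce (\ref{main}) from the following statement. \emph{If $a$ is a convex function and $b$ is a concave function on a convex body $Q\subset\R^{n-1}$, and $0\le a\le b\le1$, then}
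\begin{equation}\label{var}
\Var b-\Var a\le 2D_n(\E b-\E a).
\end{equation}
In terms of $\ell=b-a$ and $m=(a+b)/2$, this reads $\Cov(\ell,m)\le D_n\E\ell$.

Assume (\ref{var}) for the moment. Translate and dilate $K$ so that the height $\langle x,\theta\rangle$ runs over $[0,1]$ on $K$, and put $g=\langle c(K),\theta\rangle$. Take a unit vector $u$ not orthogonal to $\theta$, and let $Q$ be the projection of $K$ to $u^\perp$. For $x'\in Q$, let $a(x')$ and $b(x')$ be the smallest and the largest height on the chord $K\cap(x'+\R u)$. Then $a$ is convex and $b$ is concave. The chord has length $\ell/|\langle u,\theta\rangle|$, and its midpoint has height $m$. So (\ref{var}) gives
$$
g=\frac{\E(\ell m)}{\E\ell}\le\E m+D_n.
$$
Let $\nu$ be the outer unit normal to $\partial K$ and $dS$ the surface measure. Projecting $\partial K$ to $u^\perp$, we get
\begin{equation}\label{cauchy}
\int\limits_{\partial K}\big(\langle x,\theta\rangle+D_n-g\big)|\langle\nu,u\rangle|\,dS
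=2\int\limits_Q(m+D_n-g)\,dx'\ge0.
\end{equation}
The integral of $|\langle\nu,u\rangle|$ over $u\in S^{n-1}$ does not depend on $\nu$. Hence, integrating (\ref{cauchy}) in $u$, we obtain $g-\langle c(\partial K),\theta\rangle\le D_n$. The same argument for $-\theta$ yields (\ref{main}).

Next we pass from $Q$ to a segment. The localization lemma \cite[Lemma 2.5]{LS} says that if $F_1,F_2$ are lower semicontinuous integrable functions on $\R^{d}$ with positive integrals, then there are points $p,q\in\R^{d}$ and an affine function $l:[0,1]\to[0,\infty)$ such that
$$
\int\limits_0^1F_i((1-t)p+tq)\,l(t)^{d-1}dt>0,\qquad i=1,2.
$$
The conclusion also holds for bounded compactly supported functions that are continuous almost everywhere, since such a function with positive integral has a continuous integrable minorant with positive integral.

Suppose that $\ell\ge0$ and $m$ are bounded on $Q$ and continuous in its interior, and that $\Cov(\ell,m)>D_n\E\ell$. Choose $\alpha>\E m$ and $\gamma<\E(\ell m)/\E\ell$ with $\gamma-\alpha>D_n$. Apply the lemma with $d=n-1$ to $\ell(m-\gamma)\mathbf 1_Q$ and $(\alpha-m)\mathbf 1_Q$, and discard the part of the segment outside $Q$. We get a segment in $Q$, parametrized by $[0,1]$, and a weight $\omega\in\mathcal W_n$ for which again $\Cov(\ell,m)>D_n\E\ell$.

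It is therefore enough to prove (\ref{var}) on $[0,1]$ with a weight $\omega\in\mathcal W_n$. Changing the values at the endpoints, we may assume that $a$ and $b$ are continuous. Note that every weight in $\mathcal W_n$ is monotone. Also, the class $\mathcal W_n$ is preserved by the reflection $t\mapsto1-t$, and by restriction to a subinterval followed by rescaling.

\section{Replacing a concave function by a linear one}\label{linear}

Let $\ell\ge0$ be concave on $[0,1]$ and let $0<t_0<1$. The linear function $t\mapsto \ell(t_0)t/t_0$ lies below $\ell$ to the left of $t_0$ and above $\ell$ to the right of $t_0$. Consequently, if $\varphi\le0$ on $[0,t_0]$ and $\varphi\ge0$ on $[t_0,1]$, then
\begin{equation}\label{move}
\E(\ell\varphi)\le\frac{\ell(t_0)}{t_0}\,\E(t\varphi).
\end{equation}
Take $t_0=\E t^2/\E t$ and $\varphi=t-t_0$. The right-hand side vanishes, so $\Cov(\ell,t)\le R(\omega)\E\ell$. Reflecting the interval if necessary, we see that
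\begin{equation}\label{thin}
\Cov(\ell,L)\le D_n\E\ell\qquad\text{for every affine }L:[0,1]\to[0,1].
\end{equation}
This is the case of flat bodies, which is essentially the one treated in \cite{MTY}.

One consequence is that $D_{n-1}\le D_n$ for $n\ge3$. Otherwise, take $\omega\in\mathcal W_{n-1}$ with $R(\omega)>D_n$, and let both $\ell$ and $m$ be the first coordinate on $Q_\omega\times[0,1]\subset\R^{n-1}$. Then $\Cov(\ell,m)>D_n\E\ell$, and the passage to a segment in Section \ref{slicing} contradicts (\ref{thin}).

Another consequence is that we may assume $a$ to be affine. Let $L$ be the affine function equal to $b$ at $0$ and at $1$. Then $a\le L\le b$, and $L-a$ is concave. By (\ref{thin}),
$$
\Var L-\Var a=2\Cov(L-a,L)-\Var(L-a)\le2D_n(\E L-\E a).
$$
What is left to prove is
\begin{equation}\label{upper}
\Var b-\Var L\le2D_n(\E b-\E L).
\end{equation}
After a reflection we may assume that $L$ is nondecreasing. Subtracting $L(0)$ from both functions, we may also assume that
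$$
L(t)=\sigma t\le b(t)\le1,\qquad b(0)=0,\qquad b(1)=\sigma\ge0.
$$
The weight $\omega$ may now be monotone in either direction, and we treat the two possibilities separately.

\section{Decreasing weights and a rotating line}\label{rotating}

Suppose that $\omega$ is nonincreasing. We pass from $L$ to $b$ by turning a line about the origin. For $s\ge\sigma$, put
$$
b_s(t)=\min(b(t),st),\qquad \Phi(s)=\Var b_s-2D_n\E b_s.
$$
Then $b_\sigma=L$, $b_s$ increases to $b$ as $s\to\infty$, and $\Phi$ is Lipschitz. So (\ref{upper}) will follow if $\Phi'\le0$ almost everywhere.

Since $b(t)/t$ is nonincreasing, for $s>\sigma$ the set $\{t:st<b(t)\}$ is an interval $(0,\tau)$ with $0\le\tau<1$. For all but countably many $s$, the set $\{t:st=b(t)\}$ has measure zero, and then
\begin{equation}\label{derivative}
\Phi'(s)=2\int\limits_0^\tau t\,\big(st-\E b_s-D_n\big)\,\omega(t)\,dt.
\end{equation}
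We may assume that $\tau>0$. Put $h=s\tau=b(\tau)\le1$, and let $M_1$ and $M_2$ be the averages of $b_s$, with the weight $\omega$, over $[0,\tau]$ and $[\tau,1]$.

On $[0,\tau]$ the function $b_s$ rises linearly from $0$ to $h$. On $[\tau,1]$ it is at least $h(1-t)/(1-\tau)$ by concavity. As $\omega$ is nonincreasing, it follows that $M_1\le h/2\le M_2$, and so $M_1\le\E b_s$. The definition of $D_n$, applied to the restriction of $\omega$ to $[0,\tau]$, now gives
$$
\frac{\int_0^\tau st^2\omega(t)\,dt}{\int_0^\tau t\,\omega(t)\,dt}\le M_1+hD_n\le\E b_s+D_n.
$$
By (\ref{derivative}), this means that $\Phi'(s)\le0$.

For $n=2$ the weight is constant, so the proof in the plane is complete.

\section{Increasing weights}\label{increasing}

Now let $n\ge3$ and let $\omega$ be nondecreasing. Suppose that (\ref{upper}) fails. Put $\ell=b-L$, $m=(b+L)/2$, $\alpha=\E m$ and $\gamma=\alpha+D_n$. Both $\ell$ and $m$ are concave, and the inequalities
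\begin{equation}\label{two}
\int\limits_I\ell\,(m-\gamma)\,\omega\,dt>0,\qquad \int\limits_I(m-\alpha)\,\omega\,dt\le0
\end{equation}
hold for $I=[0,1]$, the second one with equality.

They also hold for some interval $I$ such that $m\ge\gamma$ at one of its endpoints. To see this, write $\{m\ge\gamma\}=[t_1,t_2]$ and $G(r)=\int_0^r(m-\alpha)\omega\,dt$. If $G(t_2)\le0$, take $I=[0,t_2]$. If $G(t_1)\ge0$, take $I=[t_1,1]$. Otherwise $G(r)=0$ for some $r\in(t_1,t_2)$, and one of the intervals $[0,r]$ and $[r,1]$ will do.

Parametrize $I$ by $t\in[0,1]$ so that this endpoint is $t=1$, and keep the old names for the restricted functions and the normalized weight. By concavity and (\ref{two}), there is $t_0\in(0,1)$ such that $m\le\gamma$ on $[0,t_0]$ and $m\ge\gamma$ on $[t_0,1]$. So we may replace $\ell$ by a linear function: (\ref{move}) with $\varphi=m-\gamma$ gives $\E(tm)>\gamma\mu$, where $\mu=\E t$. Since $\E m\le\alpha$, we conclude that
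\begin{equation}\label{bad}
\Cov(t,L)+\Cov(t,b)>2D_n\mu.
\end{equation}
Here $L$ is affine, $b$ is concave, and both take values in $[0,1]$. If the new parametrization keeps the orientation, then $\omega$ is still nondecreasing. If it reverses the orientation, then $L$ is nonincreasing. We rule out the first case now and the second one in the next section.

By Khinchine's representation, a nondecreasing density is a mixture of the uniform densities on the intervals $[r,1]$, with some probability measure $\pi$ on $[0,1)$. We have $\int(1-r)\,d\pi=2(1-\mu)$ and
$$
\E(1-t)^2=\frac13\int(1-r)^2d\pi\le\frac23(1-\mu).
$$
Hence $\Var t\le(1-\mu)(\mu-\frac13)$, and
\begin{equation}\label{incL}
\frac{\Cov(t,L)}{\mu}\le\frac{\Var t}{\mu}\le\frac43-\mu-\frac1{3\mu}\le\frac43-\frac2{\sqrt3}.
\end{equation}

To estimate the second covariance, replace $b$ by the truncated linear function $\min(st,1)$ with $s=b(\mu)/\mu$. This does not increase $b$ on $[0,\mu]$ and does not decrease it on $[\mu,1]$, so $\Cov(t,b)$ can only grow. If $s<1$, it grows further when $s$ is replaced by $1$. Thus, for some $\tau\in(0,1]$,
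$$
\Cov(t,b)\le\Cov\big(t,\min(t/\tau,1)\big)=\E\big[(\mu-t)(1-t/\tau)_+\big].
$$
For $r<\tau$, put $x=\mu-r$ and $y=\tau-r$. Then
$$
\int\limits_r^1(\mu-t)\Big(1-\frac t\tau\Big)_+dt=\frac y\tau\cdot\frac{y(3x-y)}6\le\frac38\,x_+^2\le\frac38\,\mu^2(1-r)^2.
$$
For $r\ge\tau$ the integral is zero. Dividing by $1-r$ and integrating against $\pi$, we get
$$
\frac{\Cov(t,b)}{\mu}\le\frac34\,\mu(1-\mu)\le\frac3{16}.
$$
Together with (\ref{incL}), this contradicts (\ref{bad}), because by (\ref{values})
$$
\frac43-\frac2{\sqrt3}+\frac3{16}<0.3662<2D_3\le2D_n.
$$

\section{Comparing the tail with that of a cone}\label{cone}

In the remaining case $\Cov(t,L)\le0$. Let $T(t)=\int_t^1\omega$ for $t\le1$ and $T(t)=0$ for $t>1$. Since $0\le b\le1$,
$$
\Cov(t,b)\le\E(t-\mu)_+=\int\limits_\mu^\infty T(t)\,dt.
$$
The function $T(t)$ is the relative volume of the part of $Q_\omega$ where the first coordinate exceeds $t$. By the Brunn--Minkowski inequality, $T^{1/(n-1)}$ is concave on $[0,1]$. We compare $T$ with the corresponding function for a cone,
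$$
T_0(t)=\Big(1-\frac t{n\mu}\Big)_+^{n-1}.
$$
Both functions equal $1$ at the origin and have integral $\mu$ over $[0,\infty)$. By the concavity of $T^{1/(n-1)}$, once $T\le T_0$ at a positive point, this inequality persists to the right of that point. So either $T\le T_0$ on $[\mu,\infty)$, or $T\ge T_0$ on $[0,\mu]$. In both cases
$$
\Cov(t,b)\le\int\limits_\mu^\infty T_0(t)\,dt=\Big(1-\frac1n\Big)^n\mu.
$$
For $n=3$ the coefficient is $8/27<2D_3$. For $n\ge4$ it is less than $1/e<2D_4\le 2D_n$ by (\ref{values}). This again contradicts (\ref{bad}). We have proved (\ref{upper}), and with it (\ref{var}) and (\ref{main}).

\section{Log-concave functions}

Let us first check that $D_n\to D$. The weights $(1-\lambda t/n)^{n-2}$ show that $\lim D_n\ge R(e^{-\lambda t})$ for every $\lambda\ge0$. On the other hand, (\ref{incL}) shows that $R(\omega)<D_3$ for nondecreasing weights. So for $n\ge3$ the value $D_n$ is attained at a weight proportional to $(1-\tau_nt)^{n-2}$ with $0<\tau_n\le1$. Put $\lambda_n=(n-2)\tau_n$. The ratio of this weight, extended by zero, to $e^{-\lambda_nt}$ is nonincreasing on $[0,\infty)$. Hence
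$$
\frac16\le D_n\le\frac{\E t^2}{\E t}\le\frac2{\lambda_n}.
$$
Thus a subsequence of $\lambda_n$ converges to some $\lambda_*\le12$, and $\lim D_n=R(e^{-\lambda_*t})=D$.

It follows that (\ref{var}) holds with $D$ in place of $D_n$ for every probability measure with density proportional to $e^{-s}$ on a convex set, where $s$ is one of the coordinates. Indeed, by exhaustion we may assume that the set is a convex body. On it, $e^{-s}$ is the uniform limit of $(1-s/N)^N$ as $N\to\infty$. For large $N$ the latter weight is a marginal of the Lebesgue measure on a convex body with $N$ additional coordinates, to which (\ref{var}) applies.

Now let $f$ be as in the introduction. We may assume that it is upper semicontinuous and vanishes unless $0\le\langle x,\theta\rangle\le1$. The sets $K_s=\{f\ge e^{-s}\}$ are convex bodies for $s>s_0=-\log\max f$, and their diameters grow at most linearly in $s$. We have
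$$
f=\int\limits_{s_0}^\infty\mathbf 1_{K_s}\,e^{-s}ds,\qquad |\nabla f|=\int\limits_{s_0}^\infty S_{s}\,e^{-s}ds,
$$
where $S_s$ is the surface measure on $\partial K_s$. The second identity is the coarea formula for the total variation measure $|\nabla f|$.

Repeat the argument of Section \ref{slicing}, taking for $a(x',s)$ and $b(x',s)$ the extreme heights on the chord $K_s\cap(x'+\R u)$. Since $f$ is log-concave, these functions are defined on a convex set of pairs $(x',s)$, where $a$ is convex and $b$ is concave. Inequality (\ref{var}) for the weight $e^{-s}$ gives (\ref{cauchy}) integrated against $e^{-s}ds$, with $D$ in place of $D_n$ and with $g$ the height of the center of mass of $f$. Integrating in $u$, and then arguing in the same way for $-\theta$, we get the required bound.

Finally, take the wedge $K_\varepsilon$ of Section \ref{example} with $l\equiv1$, and let $f=e^{-\lambda_*t}\mathbf 1_{K_\varepsilon}$. Under $f\,dx$, the first coordinate has density proportional to $te^{-\lambda_*t}$ on $[0,1]$. Up to a mass $O(\varepsilon)$, the measure $|\nabla f|$ is carried by the two large faces of the wedge, and there the first coordinate has density proportional to $e^{-\lambda_*t}$. So the difference of the centers of mass in the direction $\theta$ tends to $R(e^{-\lambda_*t})=D$.

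\end{document}
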